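\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,slashed}
\newcommand{\s}{\hat s}
\newcommand{\ab}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\xb}{\bar x}
\newcommand{\ub}{\bar u}
\newcommand{\wb}{\bar w}
\newcommand{\M}{{\cal M}}
\newcommand{\wtC}{\widetilde C}
\newcommand{\te}{\tilde e}
\newcommand{\tq}{\tilde q}
\newcommand{\sq}{\mathsf q}
\newcommand{\Li}{\text{Li}}
\newcommand{\tr}{\text{tr}}
\newcommand{\re}{\text{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Gluon bremsstrahlung in $\boldsymbol{b\to s\,\ell^+\ell^-}$:\\[1mm]
all four-quark operators, angular observables\\[2mm] and the hadronic mass spectrum}\\[8mm]
ABSTRACT\\[3mm]
\parbox{13cm}{Asatryan, Asatrian, Greub and Walker obtained the finite ${\cal O}(\alpha_s)$ bremsstrahlung corrections to the dilepton mass spectrum of $b\to s\ell^+\ell^-$. They omitted the QCD penguin operators and left one integral to be done numerically. We calculate these corrections for all of $O_1,\dots,O_{10}$, and for any other dimension-six four-quark operator, differentially in the dilepton mass, the hadronic mass, the gluon energy and the lepton angle. The result consists of six short helicity amplitudes with three quark-loop form factors. It supplies the missing corrections to the transverse and longitudinal observables $H_T$ and $H_L$. For the hadronic mass spectra we reduce the last phase space integral to polylogarithms, with exact dependence on $m_c/m_b$. The known charm-loop terms of the dilepton spectrum are reproduced. For the correction to the forward-backward asymmetry we find the opposite overall sign to the published one.}
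\end{center}

\section{Introduction}

The inclusive decay $B\to X_s\ell^+\ell^-$ offers a test of the standard model which does not rely on exclusive form factors. Below the $\bar cc$ resonances it is dominated by the perturbative quark decay. Its angular distribution contains three observables, $H_T$, $H_L$ and $H_A$, which probe different combinations of Wilson coefficients \cite{LLST}. Measurements in this region also impose a cut on the hadronic mass. Predictions are therefore needed for each observable as a function of both invariant masses.

The next-to-next-to-leading logarithmic calculation includes two-loop matching \cite{BMU}, virtual corrections, and the real emission which cancels their infrared singularities \cite{virt,GHIY,ABGH}. The remaining, finite, bremsstrahlung terms are less completely known. Those induced by $O_1$, $O_2$ and $O_8$ were computed for the dilepton spectrum in Ref.~\cite{AAGW} and for the forward-backward asymmetry in Ref.~\cite{AAHP}; see Ref.~\cite{ABGW} for $b\to d\ell^+\ell^-$. In these papers the hadronic mass is integrated over and the corresponding penguin diagrams are dropped. Ref.~\cite{LLST} neglects the finite terms because their angular distribution was not known. Ref.~\cite{HHJL} gives the ${\cal O}(\alpha_s)$ hadronic mass spectra for $O_7$, $O_9$ and $O_{10}$, and carries the finite terms as unevaluated remainders. We are not aware of a later calculation of them.

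In the present paper we compute these remainders, including the penguin operators. The loop which enters is not new. It is the triangle of Rosenberg and Adler \cite{triangle}, together with its scalar and pseudoscalar analogues \cite{BH}. With penguin insertions it occurs in $b\to s\gamma g$ \cite{Pott} and in spectator scattering in $B\to K^*\ell^+\ell^-$ \cite{BFS}. What we add is the complete $b\to s\,g\,\ell^+\ell^-$ distribution and its analytic integration.

Sec.~\ref{s:H} fixes the conventions and Sec.~\ref{s:org} organizes the calculation. The amplitude is derived in Sec.~\ref{s:amp}. Secs.~\ref{s:A} and \ref{s:B} treat the chromomagnetic and the quark-loop contributions. In Sec.~\ref{s:comp} we compare with the literature. The spinor algebra is given in the appendix.

\section{Effective Hamiltonian}\label{s:H}

We use ${\cal H}_{\rm eff}=-(4G_F/\sqrt2)V_{ts}^*V_{tb}\sum_iC_iO_i$ in the basis of Refs.~\cite{BMU,AAGW}. The four-quark operators are
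\begin{align*}
O_1&=(\bar s_L\gamma_\mu T^Ac_L)(\bar c_L\gamma^\mu T^Ab_L),&
O_2&=(\bar s_L\gamma_\mu c_L)(\bar c_L\gamma^\mu b_L),\\
O_3&=(\bar s_L\gamma_\mu b_L)\textstyle\sum_q(\bar q\gamma^\mu q),&
O_5&=(\bar s_L\gamma_\mu\gamma_\nu\gamma_\rho b_L)\textstyle\sum_q(\bar q\gamma^\mu\gamma^\nu\gamma^\rho q),
\end{align*}
and $O_4$, $O_6$, which are $O_3$, $O_5$ with $T^A$ in both currents. The other operators are normalized such that $\wtC_7,\dots,\wtC_{10}$ multiply
\[
\frac{e\,m_b}{16\pi^2}\,\bar s_L\sigma^{\mu\nu}b_RF_{\mu\nu},\qquad
\frac{g_sm_b}{16\pi^2}\,\bar s_L\sigma^{\mu\nu}T^Ab_RG^A_{\mu\nu},\qquad
\frac{e^2}{16\pi^2}\,(\bar s_L\gamma_\mu b_L)(\bar\ell\gamma^\mu\{1,\gamma_5\}\ell).
\]
The covariant derivative is $\partial_\mu+ieQA_\mu+ig_sT^AG^A_\mu$, with $Q_u=2/3$ and $Q_d=-1/3$. We neglect the masses of the leptons and of the $u$, $d$, $s$ quarks. We set $m_b=1$, except in
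\begin{equation}
\Gamma_0=\Big(\frac{\alpha_{em}}{4\pi}\Big)^2\frac{G_F^2m_b^5|V_{ts}^*V_{tb}|^2}{48\pi^3},\qquad
\widehat\Gamma=\frac{\alpha_s}{4\pi}\,C_F\,\Gamma_0 .
\end{equation}

\section{Organization of the calculation and previous results}\label{s:org}

Let $p$, $k$, $r$ and $q$ be the momenta of the $b$ quark, the $s$ quark, the gluon and the lepton pair. We define
\begin{equation}
\s=q^2,\quad u=(k+r)^2,\quad w=(q+r)^2,\quad v=w-\s,\quad y=2p\cdot r=u+v,\quad t=1-y .
\end{equation}
A bar on a kinematic variable means its complement, for instance $\ub=1-u$. In the $b$ rest frame let $a\ge b$ be the two light-cone components of $k+r$, and let $x=k^+/a$ be the fraction of $a$ carried by the $s$ quark. Then
\begin{gather}
u=ab,\qquad \s=\ab\bb,\qquad \delta\equiv a-b=\sqrt{(1+\s-u)^2-4\s},\nonumber\\
y=bx+a\xb,\qquad \wb=ax+b\xb,\qquad v=\ab b\,x+a\bb\,\xb .\label{kin}
\end{gather}
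The phase space is $0\le u\le(1-\sqrt{\s})^2$, $0\le x\le1$. At fixed $\s$ and $u$ one has $\ab\le w\le\bb$ and $|dw|=\delta\,dx$. A cut on the hadronic mass is an upper limit on $u$, because $M_X^2=u+\bar\Lambda(1-\s+u)+\bar\Lambda^2$ with $\bar\Lambda=M_B-m_b$.

With $\theta$ the angle between $\ell^+$ and $b$ in the dilepton frame, the observables are defined by \cite{LLST}
\begin{equation}
\frac{d\Gamma}{d\cos\theta}=\frac38\Big[(1+\cos^2\theta)H_T+2\cos\theta\,H_A+2\sin^2\theta\,H_L\Big].
\end{equation}
At lowest order
\begin{equation}\label{tree}
\frac{dH_A}{d\s}=-4\Gamma_0\,\s(1-\s)^2\,\re\big[\wtC_{10}^*(\wtC_9+2\wtC_7/\s)\big].
\end{equation}

A four-quark operator contributes to $b\to s\,g\,\gamma^*$ when two of its legs close into a loop. There are three cases.
\begin{itemize}
\item[(i)] The loop emits no boson. It is then a constant $\bar s_Lb_R$ mixing term, which a field redefinition removes.
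\item[(ii)] The loop emits one boson. It is then transverse and depends only on the momentum of that boson. Hence it is a combination of the $O_7$ and $O_9$ vertices or, for the on-shell gluon, a multiple of the $O_8$ vertex. These loops are contained in the modified coefficients $\wtC_j^{(0,\rm mod)}$, given for the standard model in Ref.~\cite{AAGW}. We write
\begin{equation}
F_7=\wtC_7^{(0,\rm mod)},\qquad F_8=Q_d\,\wtC_8^{(0,\rm mod)},\qquad F_9=\wtC_9^{(0,\rm mod)} .
\end{equation}
\item[(iii)] The loop emits both bosons. These triangle diagrams must be computed.
\end{itemize}

{\bf Summary.} The terms which involve only $F_7$, $F_9$ and $\wtC_{10}$ are infrared singular and known \cite{HHJL}. All others are finite. As in Ref.~\cite{AAGW}, we call them type B if they contain a triangle, and type A if they contain $F_8$ but no triangle.

\section{The bremsstrahlung amplitude}\label{s:amp}

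Let $e$ and $\epsilon$ be the outgoing polarization vectors of the virtual photon and the gluon. The photon helicity is $\lambda=0,\pm$ and the gluon helicity is $\eta=\pm$.

\subsection*{Triangle diagrams}

For a loop quark of mass $m$, with $S(l)=(\slashed l-m)^{-1}$, both orderings of the bosons have the same colour factor. They combine into the Dirac matrix
\begin{equation}
L=-i\int\!\frac{d^dl}{(2\pi)^d}\Big[S(l-r)\slashed\epsilon S(l)\slashed eS(l+q)+S(l-q)\slashed eS(l)\slashed\epsilon S(l+r)\Big].
\end{equation}
For $\epsilon\to r$ or $e\to q$ the integrand becomes a sum of terms which cancel in pairs after a shift of $l$. So $L$ is transverse in both indices. Its ultraviolet pole is a polynomial of degree at most one in $q$, $r$, $m$, and such a polynomial cannot be transverse in both indices unless it vanishes. Thus $L$ is finite. Evanescent operators do not contribute, and four-dimensional Fierz identities may be used.

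Each Wick contraction can therefore be written as a closed loop, $\tr(\Gamma L)$. A colour-singlet loop vanishes because $\tr\,T^A=0$. For $\Gamma=\gamma^\mu$ and $\sigma^{\mu\nu}$ the two orderings cancel by charge conjugation. For {\em any} dimension-six four-quark operator with an outgoing $s_L$, the triangles thus equal the closed loops of
\begin{equation}\label{kappa}
\sum_q\Big[\kappa^A_q(\bar s_L\gamma_\mu T^Bb_L)(\bar q\gamma^\mu\gamma_5T^Bq)+(\bar s_LT^Bb_R)\big(\bar q(\kappa_q^S+\kappa_q^P\gamma_5)T^Bq\big)\Big]
\end{equation}
with suitable constants $\kappa$. Operators with an outgoing $s_R$ give the parity image and do not interfere with these.

We now evaluate the three traces, taking $e\cdot q=0$. Put $z=m^2$, $x_0=1-x_1-x_2$ and
\begin{equation}
\{I_0,I_1,I_2\}=\int\! dx_1dx_2\,\frac{\{1,\;x_0x_1,\;x_1x_2\}}{z-x_0x_1\s-x_1x_2w-i0},
\end{equation}
where $x_i\ge0$. Integration over $x_2$ gives $I_0$ and $I_1+I_2$. The identity $zI_0-\s I_1-wI_2=1/2$ then gives $I_2$. With $G_k(\xi)=\int_0^1dx\,x^k\ln[1-\xi x(1-x)-i0]$,
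\begin{gather}
I_0=\frac Kv,\qquad I_2=-\frac1{2v}+\frac{zK-\s B/2}{v^2},\qquad I_1=\frac B{2v}-I_2,\label{I}\\
K=G_{-1}(\s/z)-G_{-1}(w/z),\qquad B=G_0(\s/z)-G_0(w/z).\nonumber
\end{gather}
For $m\to0$ one has $mK\to0$ and $B\to\ln(\s/w)$.

Write $[n_1n_2n_3n_4]=\tr(\gamma_5\slashed n_1\slashed n_2\slashed n_3\slashed n_4)$ and $\varphi=\tr(\slashed e\slashed q\slashed\epsilon\slashed r)$. After the Feynman shift, the terms free of the loop momentum in the numerator are
\[
\tr\big[\Gamma(\slashed l_0-\slashed r+m)\slashed\epsilon(\slashed l_0+m)\slashed e(\slashed l_0+\slashed q+m)\big],\qquad l_0=x_2r-x_1q .
\]
For $\Gamma=\gamma_5$ this equals $m[eq\epsilon r]$, and the other terms vanish. For $\Gamma=1$ transversality makes the result proportional to $\varphi=4(e\cdot r)(\epsilon\cdot q)-2v\,e\cdot\epsilon$. It then suffices to know the coefficient of $(e\cdot r)(\epsilon\cdot q)$ in the numerator, which is $4m(1-4x_1x_2)$. Hence
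\begin{equation}\label{TSP}
\tr(\gamma_5L)=-\frac{m}{8\pi^2}I_0\,[eq\epsilon r],\qquad \tr L=-\frac m{8\pi^2}(I_0-4I_2)\,\varphi .
\end{equation}

For the axial loop we start from the tensor $\bar J_{\alpha\beta}$ of Ref.~\cite{AAGW}. The functions used there are $\bar\Delta i_{23}=4vI_2$ and $\bar\Delta i_{27}=4v(I_1+I_2)$. In the gauge $\epsilon\cdot q=0$ that result states that $\tr(\gamma^\mu\gamma_5L)$ is a constant multiple of
\[
\big(vI_2+2\s(I_1+I_2)\big)[\mu e\epsilon r]-vI_2[\mu e\epsilon q]-2(e\cdot r)I_2[\mu\epsilon rq].
\]
Schouten's identity gives
\[
\tfrac v2[\mu e\epsilon q]=\s[\mu e\epsilon r]+q^\mu[eq\epsilon r],\qquad
(e\cdot r)[\mu\epsilon rq]=\tfrac v2[\mu e\epsilon r]+r^\mu[eq\epsilon r],
\]
so that only two gauge invariant structures remain:
\begin{equation}\label{TA}
\tr(\gamma^\mu\gamma_5L)=\frac1{4\pi^2}\Big(\s I_1[\mu e\epsilon r]-I_2(q+r)^\mu[eq\epsilon r]\Big).
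\end{equation}
We fixed the constant by the axial Ward identity. The contraction of (\ref{TA}) with $(q+r)_\mu$ is $-(zI_0-\frac12)[eq\epsilon r]/(4\pi^2)$, which is $2m\,\tr(\gamma_5L)$ plus the mass-independent anomaly.

\subsection*{Form factors}

Let $\psi_b$ and $\bar\psi_s$ be the external spinors, the latter left-handed, and let $f=\slashed\epsilon\slashed r$. In units of $eg_sT^A\s/(16\pi^2)$, the amplitude coupled to the vector lepton current is
\begin{equation}\label{M}
\M=F_7\M_7+F_8\M_8+F_9\M_9+W\M_W+S_\eta\M_\eta ,
\end{equation}
where
\begin{align}
\M_9&=\bar\psi_s\Big[\frac{\slashed\epsilon(\slashed k+\slashed r)\slashed e}{u}-\frac{\slashed e(\slashed p-\slashed r+1)\slashed\epsilon}{y}\Big]\psi_b,&
\M_7&=\M_9\big|_{\slashed e\to2\slashed e\slashed q/\s},\nonumber\\
\M_8&=\frac2\s\,\bar\psi_s\Big[\frac{\slashed e(\slashed k+\slashed q)f}{t}-\frac{f(\slashed p-\slashed q+1)\slashed e}{\ub}\Big]\psi_b,&
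\M_W&=\bar\psi_s\{\slashed e,f\}\psi_b,\label{Mi}
\end{align}
and $\M_\eta=\varphi\,\bar\psi_s\psi_b/\s$. The axial lepton current couples to $\wtC_{10}\M_9$.

To bring the triangles into the form (\ref{M}) we use
\[
[eq\epsilon r]=-\eta\varphi,\qquad [\mu e\epsilon r]\,\bar\psi_s\gamma_\mu\psi_b=-2\M_W,\qquad \bar\psi_s(\slashed q+\slashed r)\psi_b=\bar\psi_s\psi_b .
\]
Multiplying (\ref{TSP}) and (\ref{TA}) by the coupling and colour factor $eg_sQ_qT^A/2$ gives
\begin{equation}\label{FF}
W=-4\sum_qQ_q\kappa_q^AI_1,\qquad
S_\eta=\sum_qQ_q\Big[2\eta\kappa_q^AI_2-m_q\kappa_q^S(I_0-4I_2)+\eta\,m_q\kappa_q^PI_0\Big],
\end{equation}
with the $I_n$ evaluated at $z=m_q^2$.

It remains to find the $\kappa$ of the standard model. In four dimensions the second current of $O_5$ and $O_6$ reduces to $\gamma^\mu(16P_L+4P_R)=\gamma^\mu(10-6\gamma_5)$. The closed loops of $O_6$ therefore add $-6C_6$ to every $\kappa_q^A$. The open loops are reordered with $\delta_{il}\delta_{kj}=2T^A_{ij}T^A_{kl}+\frac13\delta_{ij}\delta_{kl}$. Left-left operators keep their Dirac structure, while
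$(\bar s_L\gamma_\mu b_L)(\bar b_R\gamma^\mu b_R)=-2(\bar s_{Li}b_{Rj})(\bar b_{Rj}b_{Li})$. In terms of the combinations \cite{BFS}
\[
\bar C_2=C_2-\tfrac16C_1,\quad \bar C_3=C_3+16C_5-\tfrac16(C_4+16C_6),\quad \bar C_5=C_3+4C_5-\tfrac16(C_4+4C_6),
\]
we obtain
\[
\kappa^A_c=-\bar C_2-6C_6,\quad \kappa^A_{s,b}=-\bar C_3-6C_6,\quad \kappa^A_{u,d}=-6C_6,\quad \kappa^S_b=-\kappa_b^P=-2\bar C_5 .
\]
Scalar loops of massless quarks vanish. Therefore
\begin{align}
W&=4\,{\cal C}[I_1],\qquad S_\eta=-2\eta\,{\cal C}[I_2]+2Q_d\bar C_5\big[(1+\eta)I_0(1)-4I_2(1)\big],\label{SM}\\
{\cal C}[I]&=Q_u(\bar C_2+6C_6)\,I(m_c^2)+Q_d(\bar C_3+6C_6)\,I(1)+Q_d\bar C_3\,I(0),\nonumber
\end{align}
where the argument is $z$. The last term of $S_\eta$ is a structure which $O_1$ and $O_2$ do not produce.

\subsection*{Helicity amplitudes}

There are twelve combinations of $\lambda$, $\eta$ and the $b$ spin. A rotation by $\pi$ reverses $\lambda$ and the $b$ spin and acts as
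\begin{equation}\label{mirror}
{\cal P}:\quad a\leftrightarrow b,\quad x\leftrightarrow\xb,\quad\delta\to-\delta .
\end{equation}
It leaves $\s$, $u$, $w$ and $\eta$ unchanged. Six amplitudes thus suffice. We write $\s|\M|^2=\omega_n|A_n|^2$, where $n=1,\dots,4$ have $\lambda=-$ and $n=5,6$ have $\lambda=0$. The evaluation of (\ref{Mi}) in the appendix gives
\begin{align}
A_1&=\frac{(\delta-u)F_9+2\delta F_7/\ab}{y}+uW-\frac{b^2}{\bb}S_+,&\omega_1&=\frac{4\s x^2\xb}{b},\nonumber\\
A_2&=\frac{F_9}{y}-W+\frac{S_+}{\bb},&\omega_2&=4\s ab^2x^3,\nonumber\\
A_3&=\frac{F_9+2(1+bx)F_7/\ab}{y}-\frac{2b}{\s}\Big(\frac xt+\frac\bb\ub\Big)F_8+bW+\frac{b\xb}{\ab}S_-,&\omega_3&=\frac{4\s a^2\xb}{b},\nonumber\\
A_4&=\frac{2F_7}{y}-\frac{2F_8}{\bb\,t}-S_-,&\omega_4&=\frac{4\s a^3x\xb^2}{\ab^2},\label{six}\\
A_5&=\frac{(\delta+2\ab b^2)F_9+2\delta F_7}{y}-(1-\s-u)\,bW+2uS_+,&\omega_5&=\frac{2x^2\xb}{b},\nonumber\\
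A_6&=\frac{\bb F_9+2(1+b-2bx)F_7}{y}-\frac{4b(\xb-bx)}{t\,\ub}F_8+b\bb\,W+2bxS_-,&\omega_6&=\frac{2a^2\xb}{b}.\nonumber
\end{align}
Set $F_W=W$ and $F_\pm=S_\pm$, and write $A_n=\sum_iA_{ni}F_i$. We define the real symmetric kernels
\begin{equation}\label{R}
R^-_{ij}=\sum_{n=1}^4\omega_nA_{ni}A_{nj},\qquad R^+_{ij}={\cal P}R^-_{ij},\qquad R^0_{ij}=(1+{\cal P})\sum_{n=5}^6\omega_nA_{ni}A_{nj},
\end{equation}
and their sum $R_{ij}=R^-_{ij}+R^+_{ij}+R^0_{ij}$.

The normalization follows from the two-body decay. There $\s\sum_{\rm spins}|\bar\psi_s\slashed e\psi_b|^2$ equals $2\s(1-\s)$, $1-\s$ and $0$ for $\lambda=-,0,+$. Multiplication by $\Gamma_0(1-\s)|\wtC_9|^2$ gives the known lowest order rates. The ratio of three-body to two-body phase space is $du\,dw/[16\pi^2(1-\s)]$, and the gluon supplies $g_s^2C_F$. The lepton tensor does not depend on the hadronic state, so (\ref{tree}) fixes the factor in $H_A$. Our main result is
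\begin{align}
\frac{d^3H_T}{d\s\,du\,dw}&=\widehat\Gamma\Big[\sum_{i,j}F_i^*F_j\,(R^-_{ij}+R^+_{ij})+|\wtC_{10}|^2(R^-_{99}+R^+_{99})\Big],\nonumber\\
\frac{d^3H_L}{d\s\,du\,dw}&=\widehat\Gamma\Big[\sum_{i,j}F_i^*F_j\,R^0_{ij}+|\wtC_{10}|^2R^0_{99}\Big],\label{main}\\
\frac{d^3H_A}{d\s\,du\,dw}&=-2\widehat\Gamma\,\re\Big[\wtC_{10}^*\sum_jF_j\,(R^-_{9j}-R^+_{9j})\Big].\nonumber
\end{align}
This is the complete ${\cal O}(\alpha_s)$ rate for $b\to s\,g\,\ell^+\ell^-$ at $u>0$. Below we list $R$ and $R^-$ for all finite terms. The other two kernels follow from $R^+={\cal P}R^-$ and $R^0=R-R^--R^+$.

\section{Finite bremsstrahlung contributions of type A}\label{s:A}

Multiplying out (\ref{R}) and using (\ref{kin}), we find
\begin{align}
R_{89}&=-8\Big[1+\frac{1-\s}{t}-\frac\s\ub-\frac{u(2-u)}{\ub\,y}\Big],\nonumber\\
R_{78}&=-\frac{16}{\s}\Big[v-\frac{\s y}{t}+\frac2\ub\Big(1-\s-\frac uy\Big)\Big],\nonumber\\
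R_{88}&=\frac{16}\s\Big[\frac{yv}t-\frac{\s y^2}{t^2}+\frac{uy(2+t)}{t\,\ub}-\frac{u^2(3+\s-u)}{\ub^2}\Big],\nonumber\\
R^-_{89}&=-\frac{8a^2\xb}{y}\Big(\frac xt+\frac\bb\ub\Big),\qquad
R^-_{78}=-\frac{16a^2\xb}{\ab\,y}\Big[\frac{x(1+y)}t+\frac{\bb(1+bx)}\ub\Big],\label{RA}\\
R^-_{88}&=\frac{16a^2\xb}{\s}\Big[\frac{xy}{t^2}+\frac{2b\bb x}{t\,\ub}+\frac{b\bb^2}{\ub^2}\Big].\nonumber
\end{align}
The coefficients $F_{7,8,9}$ do not depend on $x$. With $\av{\cdots}=\int_0^1dx\,(\cdots)$, the hadronic mass spectrum is
\begin{equation}
\frac{d^2\Gamma^{\rm Brems,A}}{d\s\,du}=\widehat\Gamma\,\delta\,\Big\{2\,\re\big[F_8^*\big(F_7\av{R_{78}}+F_9\av{R_{89}}\big)\big]+|F_8|^2\av{R_{88}}\Big\}.
\end{equation}
For $H_T$ one replaces $R$ by $R^-+R^+$, and for $H_L$ by $R^0$. For $H_A$ the curly bracket becomes $-2\,\re(\wtC_{10}^*F_8)\av{R^-_{89}-R^+_{89}}$.

Since $y$ and $t$ are linear in $x$ and $1/(yt)=1/y+1/t$, only the following averages are needed:
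\begin{gather*}
l_y=\av{1/y}=\frac1\delta\ln\frac ab,\qquad l_t=\av{1/t}=\frac1\delta\ln\frac\bb\ab,\qquad \av{1/t^2}=\frac1\s,\\
m_y=\av{\xb/y}=\frac{1-b\,l_y}\delta,\qquad n_y=\av{x\xb/y}=\frac{a+b-2u\,l_y}{2\delta^2},\\
n_t=\av{x\xb/t}=\frac{\ab+\bb-2\s\,l_t}{2\delta^2},\qquad n_{tt}=\av{x\xb/t^2}=\frac{(\ab+\bb)\,l_t-2}{\delta^2}.
\end{gather*}
The results are
\begin{align}
\av{R_{89}}&=-8\Big[1+(1-\s)l_t-\frac{\s+u(2-u)l_y}\ub\Big],\nonumber\\
\av{R_{78}}&=-\frac{16}\s\Big[\frac{1+\s-u}2-\s\,l_t+\frac{2(1-\s-u\,l_y)}\ub\Big],\nonumber\\
\av{R_{88}}&=\frac{16}\s\Big[\Big(\frac{1+u^2}\ub+2\s\Big)l_t-1-\frac{(3+\s-u)(1-u+2u^2)}{2\ub^2}\Big],\nonumber\\
\av{R^-_{89}}&=-8a^2\Big[n_y+n_t+\frac{\bb\,m_y}\ub\Big],\label{avA}\\
\av{R^-_{78}}&=-\frac{16a^2}\ab\Big[n_y+2n_t+\frac{\bb\,(m_y+b\,n_y)}\ub\Big],\nonumber\\
\av{R^-_{88}}&=\frac{16a^2}\s\Big[n_{tt}-n_t+\frac{2b\bb\,n_t}\ub+\frac{b\bb^2}{2\ub^2}\Big].\nonumber
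\end{align}

\section{Finite bremsstrahlung contributions of type B}\label{s:B}

The terms containing a triangle are
\begin{multline}\label{B}
\frac{d^2\Gamma^{\rm Brems,B}}{d\s\,du}=\widehat\Gamma\int_{\ab}^{\bb}\!dw\,\Big\{2\,\re\sum_{i=7,8,9}F_i^*\big(WR_{iW}+S_+R_{i+}+S_-R_{i-}\big)\\
+|W|^2R_{WW}+\sum_{\eta=\pm}\big[2\,\re(W^*S_\eta)R_{W\eta}+|S_\eta|^2R_{\eta\eta}\big]\Big\}.
\end{multline}
The angular observables follow from (\ref{main}) as before. The kernels are listed in Table~\ref{tab}.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
ij&R_{ij}&R^-_{ij}\\\hline
9W&2v(3\s+w)/y-4\s(\s+w)&4\s a\,[\xb(a+\delta x^2)/y-bx^2]\\
9+&4v(1-v)/y-4\s&4\ab b\,x^2(u-\delta\xb)/y\\
9-&4v/y-4\s&4\bb a^2\xb^2/y\\
7W&4v(4-v)/y-16\s&8\bb a\,\xb\,[\delta x^2+a(1+bx)]/y\\
7+&8(v/y-w)&-8b\,\delta\,x^2\xb/y\\
7-&8(v/y-w+wv/\s)&8\bb a^2\xb^2(1-\delta x)/(\ab y)\\
8W&8v\,[1-(1-v)/(t\ub)]&-8a^2b\,\xb\,(x/t+\bb/\ub)\\
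8-&8v\,[w/\s-1/(t\ub)]&8a^2\xb^2(\delta x/t-b\bb/\ub)/\ab\\
WW&2\wb v^2+4uv(1+\s-v)+4u^2(\s-v)&4\s u\,(x^2y+a\xb)\\
W+&-4uv&-4\ab ab^2x^2\\
W-&4uv&4\bb a^2b\,\xb^2\\
++&4\wb v^2/\s&4\ab b^2x^2\wb/\bb\\
--&4\wb v^2/\s&4\bb a^2\xb^2\wb/\ab
\end{array}
\]
\caption{Kernels of type B, obtained from (\ref{six}) and (\ref{R}). The $8+$ and $+-$ kernels vanish. Here $x=(\bb-w)/\delta$.\label{tab}}
\end{table}

\subsection*{Hadronic mass spectra}

We now perform the integral in (\ref{B}). For a massive loop quark put $w=4z\sin^2(\vartheta/2)$ and $X=e^{i\vartheta}$. Below threshold $0<\vartheta<\pi$, and above it $\vartheta=\pi+i\vartheta'$ with $\vartheta'>0$. In both regions the expressions of Ref.~\cite{AAGW} become
\begin{equation}
G_{-1}(w/z)=-\vartheta^2/2,\qquad G_0(w/z)=\vartheta\cot(\vartheta/2)-2 .
\end{equation}
The quantities $w$, $dw/d\vartheta$ and $\cot(\vartheta/2)$ are rational in $X$, and so is every kernel at fixed $\s$ and $u$. A term linear in the form factors is thus a sum of integrals $\int d\vartheta\,\vartheta^n\rho(X)$ with $\rho$ rational and $n\le2$. The same holds with $n\le4$ for the square of a single loop, because $\vartheta^*=\vartheta$ below threshold and $\vartheta^*=2\pi-\vartheta$ above.

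By partial fractions, $\rho$ is a Laurent polynomial plus a linear combination of the rational functions $\Li_{-j}(cX)$, $j\ge0$. The Laurent polynomial gives elementary integrals. For the rest, $d\,\Li_{k+1}(cX)/d\vartheta=i\,\Li_k(cX)$ and repeated integration by parts give
\begin{equation}\label{Lam}
\Lambda_n^{(j)}(c)\equiv\int\! d\vartheta\,\vartheta^n\,\Li_{-j}(cX)=-i\sum_{k=0}^n\frac{i^k\,n!}{(n-k)!}\,\vartheta^{n-k}\,\Li_{k+1-j}(cX).
\end{equation}
The polylogarithms are to be followed continuously along the path, with $z\to z-i0$. All these terms therefore reduce to classical polylogarithms, of weight at most three for the linear terms and at most five for the squares.

For the linear terms we can be more explicit. The kernels and form factors have poles only at
\[
w_0=\s-u,\qquad w_0=\s,\qquad w_0=1+\s-u,
\]
all outside the integration range. Let $\vartheta_0$ and $X_0$ be the values of $\vartheta$ and $X$ at $w_0$. Then
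\begin{align*}
\frac{dw}{w-w_0}&=-i\big[1+\Li_0(XX_0)+\Li_0(X/X_0)\big]d\vartheta,\\
\cot\frac\vartheta2\,\frac{dw}{w-w_0}&=\Big[-1+i\cot\frac{\vartheta_0}2\big(\Li_0(XX_0)-\Li_0(X/X_0)\big)\Big]d\vartheta .
\end{align*}
The two master integrals follow:
\begin{align}
\int\!dw\,\frac{G_{-1}(w/z)}{w-w_0}&=\frac i2\Big[\frac{\vartheta^3}3+\Lambda_2^{(0)}(X_0)+\Lambda_2^{(0)}(1/X_0)\Big],\nonumber\\
\int\!dw\,\frac{G_0(w/z)+2}{w-w_0}&=-\frac{\vartheta^2}2+i\cot\frac{\vartheta_0}2\Big[\Lambda_1^{(0)}(X_0)-\Lambda_1^{(0)}(1/X_0)\Big].\label{masters}
\end{align}
They are taken between $w=\ab$ and $w=\bb$. Their derivative with respect to $w_0$ covers the double pole of (\ref{I}) at $w=\s$. No other non-elementary integral occurs in the linear terms. For a massless loop $B=\ln(\s/w)$, and the linear and squared terms reduce directly to polylogarithms of rational arguments.

The interference of loops with different masses $m$ and $m'$ remains. In the standard model it always carries a penguin coefficient. For $m'=0$, $\ln w$ is the logarithm of a rational function of $X$. For $m'\ne0$ introduce $\chi=\sqrt{XX'}$, with $X'$ the variable of the second loop. The relation $m(X-1)/\sqrt X=m'(X'-1)/\sqrt{X'}$ is solved by
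\begin{equation}
X=\chi\,\frac{m'\chi+m}{m\chi+m'},\qquad X'=\chi\,\frac{m\chi+m'}{m'\chi+m}.
\end{equation}
In both cases the integrand is a rational function times at most four logarithms of rational functions. Its integral is a combination of multiple polylogarithms of weight at most five. We do not print these expanded expressions.

\subsection*{Dilepton mass spectrum}

The form factors do not depend on $u$. Without a cut it is therefore convenient to integrate first over $0\le u\le\wb v/w$. Then $d\Gamma^{\rm Brems,B}/d\s$ is given by (\ref{B}) with $\s\le w\le1$ and $R_{ij}$ replaced by $\tau_{ij}=\int du\,R_{ij}$. We have
\[
\int\frac{du}y=-\ln w,\qquad \int\frac{v\,du}{t\,\ub}=-\ell,\qquad \ell=\ln\frac{\s}{(1-v)(w^2+\s\wb)},
\]
and hence
\begin{align}
\tau_{9W}&=-2v\big[2\s(\s+w)\wb/w+(3\s+w)\ln w\big],&\tau_{7W}&=-4v\big[4\s\wb/w+(4-v)\ln w\big],\nonumber\\
\tau_{9+}&=-4v\big[\s\wb/w+(1-v)\ln w\big],&\tau_{7+}&=-8v\,(\wb+\ln w),\nonumber\\
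\tau_{9-}&=-4v\big[\s\wb/w+\ln w\big],&\tau_{7-}&=\tau_{7+}+8\wb v^2/\s,\nonumber\\
\tau_{8W}&=8\big[\wb v^2/w+(1-v)\ell\big],&\tau_{8-}&=8\big[\wb v^2/\s+\ell\big],\label{tau}\\
\tau_{WW}&=\frac{2\wb^2v^3}{3w^3}\big[w(1+2w)+2\s(2+w)\big],&\tau_{W\pm}&=\mp\frac{2\wb^2v^3}{w^2},\quad\tau_{\pm\pm}=\frac{4\wb^2v^3}{\s w}.\nonumber
\end{align}
Together with (\ref{SM}), or with (\ref{FF}) in general, this extends the main formula of Ref.~\cite{AAGW} to all four-quark operators.

\section{Comparison with known results}\label{s:comp}

{\em Dilepton spectrum.} Keeping only $O_1$ and $O_2$, Eq.~(\ref{SM}) reads
\begin{equation}\label{charm}
W=Q_u\bar C_2\,\frac{\bar\Delta i_{27}-\bar\Delta i_{23}}v,\qquad S_\pm=\mp Q_u\bar C_2\,\frac{\bar\Delta i_{23}}{2v}.
\end{equation}
Inserting this and (\ref{tau}) into (\ref{B}) reproduces the functions $\tau_{22}$, $\tau_{27}$, $\tau_{28}$ and $\tau_{29}$ of Ref.~\cite{AAGW} identically in $\s$ and $w$, with their signs and colour factors. For example, the coefficient of $\bar\Delta i_{27}$ in $\tau_{29}$ is
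\[
\frac{Q_u\tau_{9W}}v=-\frac4{3w}\big[2\s\wb(\s+w)+w(3\s+w)\ln w\big].
\]
For type A, the leading terms of the $u$ integrals of (\ref{avA}) as $\s\to0$ are
\begin{gather*}
Q_d\!\int\! du\,\delta\,\av{R_{78}}\to\frac{8(25-2\pi^2)}{9\s},\qquad
Q_d\!\int\! du\,\delta\,\av{R_{89}}\to-\frac83\ln\s-2-\frac{4\pi^2}9,\\
Q_d^2\!\int\! du\,\delta\,\av{R_{88}}\to\frac4{27\s}\big(6\ln^2\s+30\ln\s+77-2\pi^2\big).
\end{gather*}
These are the limits of $\tau_{78}$, $\tau_{89}$ and $\tau_{88}$ of Ref.~\cite{AAGW}.

{\em Small hadronic mass.} For $u\to0$ the amplitudes $A_1$ and $A_3$ give
\begin{equation}\label{sing}
\delta\,\av{R^-_{99}}\to\frac{2\s(1-\s)^2}u\big[8\ln(1-\s)-4\ln u-7\big],
\end{equation}
while $R^+_{99}$ has no $1/u$ singularity. This agrees with Eq.~(3.2) of Ref.~\cite{HHJL}.

{\em Forward-backward asymmetry.} Eq.~(9) of Ref.~\cite{AAHP} writes the finite correction to $\frac34\,dH_A/d\s$ as
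\[
\Gamma_0(1-\s)^2\,\frac{2\alpha_s}{3\pi}\,\re\big[\wtC_{10}^*\big(\wtC_8^{(0,\rm mod)}t_{810}+\bar C_2\,t_{210}\big)\big],
\]
with the same lowest order term as (\ref{tree}). At $\s=0$, Eq.~(\ref{avA}) gives
\[
\delta\,\av{R^-_{89}-R^+_{89}}=-8(2+u)\Big[1+\frac{u\ln u}{1-u}\Big].
\]
By (\ref{main}), $t_{810}(0)$ is one quarter of the integral of this expression, so that
\begin{equation}
t_{810}(0)=-\Big(\frac{23}2-\pi^2\Big).
\end{equation}
The formula of Ref.~\cite{AAHP} gives $+(23/2-\pi^2)$.

For the loop terms, Table~\ref{tab} gives, with $\sigma=1+\s-u$,
\begin{align*}
\delta\,(R^-_{9W}-R^+_{9W})&=4\s\big[2\sigma^2-(2+2w+\s)\sigma+w^2+2w+2\s w-3\s+2\wb v/y\big],\\
\delta\,(R^-_{9+}-R^+_{9+})&=4(\s u-\wb v^2/y),\qquad\qquad
\delta\,(R^-_{9-}-R^+_{9-})=4(v^2/y-\s y).
\end{align*}
With (\ref{charm}), the coefficient of $\bar\Delta i_{23}$ in the $w$ integrand of $(1-\s)^2t_{210}$ is therefore
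\begin{multline*}
\frac\s v\int_{w+\s/w}^{1+\s}\frac{d\sigma}{\sqrt{\sigma^2-4\s}}\Big[4\sigma^2-(6+4w+2\s)\sigma+2+5w+2w^2+4\s w-5\s\\
-\frac{v\,[w(2-w)-\s(6-5w)]}{\s\,(1+w-\sigma)}\Big].
\end{multline*}
This elementary integral reproduces the corresponding coefficient in Eq.~(11) of Ref.~\cite{AAHP} term by term, again with the opposite sign.

In our calculation no convention is left to absorb this sign. The label $\lambda=-$ denotes the polarization of the lowest order amplitude, as (\ref{sing}) confirms, so $R^-$ enters $H_A$ with the sign of (\ref{tree}). The signs of the $O_8$ and loop amplitudes relative to $\M_9$ are confirmed by $\tau_{89}$ and $\tau_{29}$. We conclude that the overall sign of the correction in the arXiv version of Ref.~\cite{AAHP} should be reversed. The effect is small: the shift of the zero of the asymmetry quoted there, $+0.0005$ in $\s$, changes sign.

{\em Transverse and longitudinal rates.} The amplitudes $A_5$ and $A_6$ contain no explicit factor $1/\s$ or $1/\ab$. The $1/\s$ poles in $\tau_{22}$, $\tau_{27}$, $\tau_{28}$ and $\tau_{78}$ therefore belong entirely to $H_T$. Since $H_T$ is the smaller part of the rate at the lower end of the perturbative window, the relative correction to it need not be as small as the one found for the total spectrum. We have not carried out a numerical study.

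To conclude: Eqs.~(\ref{six}) and (\ref{main}) give the one-gluon emission in $b\to s\ell^+\ell^-$ for all of $O_1,\dots,O_{10}$ and, through (\ref{FF}), for arbitrary four-quark operators. They determine the finite corrections to $H_T$, $H_L$ and $H_A$ with any hadronic mass cut. The hadronic mass spectra are elementary for type A and polylogarithmic for type B. These are fixed-order partonic results. Two-loop virtual corrections, final states with an additional quark pair and shape function effects are outside their scope.

\appendix
\section{Two-component evaluation of the amplitudes}

In the Weyl representation assign to each vector $n$ the matrices $\tilde n=n^0+\vec n\cdot\vec\sigma$ and $\mathsf n=n^0-\vec n\cdot\vec\sigma$. For a $b$ quark at rest with spinor $\chi_b$,
\[
\bar\psi_s\,\slashed n_1\slashed n_2\slashed n_3\cdots\psi_b=\xi^T\tilde n_1\mathsf n_2\tilde n_3\cdots\chi_b .
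\]
We take $\vec k+\vec r$ along the third axis and all momenta in the 1--3 plane. Then $\tq=\text{diag}(\ab,\bb)$ and $\sq=\text{diag}(\bb,\ab)$. Furthermore $\mathsf k=\xi\xi^T$, $\tilde k=\xi'\xi'^T$, $\mathsf r=\rho\rho^T$ and $\tilde r=\rho'\rho'^T$, with
\[
\xi=\binom{-\sqrt{b\xb}}{\sqrt{ax}},\qquad \xi'=\binom{\sqrt{ax}}{\sqrt{b\xb}},\qquad
\rho=\binom{\sqrt{bx}}{\sqrt{a\xb}},\qquad \rho'=\binom{\sqrt{a\xb}}{-\sqrt{bx}} .
\]
The polarizations are $\tilde\epsilon_+=\sqrt{2/u}\;\xi'\rho'^T$, $\tilde\epsilon_-=\tilde\epsilon_+^T$ and
\[
\te_-=\te_+^T=\sqrt2\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad \te_0=\frac1{\sqrt\s}\begin{pmatrix}-\ab&0\\0&\bb\end{pmatrix}.
\]
Put $g=\xi^T\rho=\delta\sqrt{x\xb}$. Then $\epsilon\cdot k=0$ and $2\epsilon\cdot p=\sqrt{2/u}\,g$. The matrix $f$ has a single non-zero block. For $\eta=+$ it is the left-handed block, equal to $-\sqrt2\rho\rho'^T$. For $\eta=-$ it is the right-handed block, equal to $\sqrt2\rho'\rho^T$. This proves $[eq\epsilon r]=-\eta\varphi$.

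For $\Gamma=\slashed e$ and $\Gamma=2\slashed e\slashed q/\s$, the Dirac equation turns $\M_9$ and $\M_7$ into
\[
\bar\psi_s\Big[\frac{f\Gamma}u-\frac{\Gamma(2\epsilon\cdot p+f)}y\Big]\psi_b .
\]
We write the amplitudes as row vectors acting on $\chi_b$. For $\eta=+$ we have $\M_8=0$ and
\begin{align*}
\M_9&=-\frac{\sqrt2}y\Big[\frac g{\sqrt u}\,\xi^T\te-(\xi^T\te\rho)\,\rho'^T\Big],&
\M_7&=-\frac{2\sqrt2\,g}{\s y\sqrt u}\,\xi^T\te\,\sq,\\
\M_W&=-\sqrt2\,(\xi^T\te\rho)\,\rho'^T,&
\M_+&=\frac{\sqrt2}\s\,(\rho'^T\sq\,\te\rho)\,\xi^T .
\end{align*}
For $\eta=-$, with $\zeta=g\xi+y\rho=(b\sqrt{bx},\,a\sqrt{a\xb})^T$,
\begin{gather*}
\M_9=-\frac{\sqrt2}{y\sqrt u}\,\zeta^T\te,\qquad
\M_7=-\frac{2\sqrt2}{\s y}\Big[\frac{\zeta^T\te\,\sq}{\sqrt u}+(\xi^T\te\,\sq\rho')\,\rho^T\Big],\\
\M_8=\frac{2\sqrt2}\s\Big[\frac{(\xi^T\te\rho')\,\rho^T}t+\frac{\sqrt u}\ub\,\rho^T(\tr\,\te+\te\,\sq)\Big],\\
\M_W=-\sqrt{2u}\,\rho^T\te,\qquad \M_-=\frac{\sqrt2}\s\,(\rho^T\te\,\sq\rho')\,\xi^T .
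\end{gather*}
With $\te=\te_-$, the two components for $\eta=+$ are $-\sqrt{\omega_n/\s}\,A_n$ with $n=1,2$, and those for $\eta=-$ give $n=3,4$. With $\te=\te_0$, the second components give $n=5$ for $\eta=+$ and $n=6$ for $\eta=-$. This is (\ref{six}).

The summed kernels $R_{ij}$ can also be obtained directly, from
\[
\s\sum_\lambda(A^T\te_\lambda B)(C^T\te_\lambda D)=2(A^T\tq\,C)(B^T\tq\,D)-(A^T\tq\,B)(C^T\tq\,D).
\]
One uses $\tq\,\sq=\s$, $\tq+\sq=1+\s-u$, $g^2=y\wb-u$ and
\begin{gather*}
\xi^T\xi=\wb,\qquad \rho^T\rho=y,\qquad \xi^T\rho'=-\sqrt u,\qquad \rho^T\rho'=0,\qquad \rho'^T\tq\rho'=yt-g^2,\\
\xi^T\tq\,\xi=\wb-u,\quad \rho^T\tq\rho=v,\quad \xi^T\tq\rho=g,\quad \xi^T\tq\rho'=-t\sqrt u,\quad \rho^T\tq\rho'=-g\sqrt u .
\end{gather*}
For instance,
\[
R_{9-}=-\frac{2}{\s y\sqrt u}\cdot2\,(\zeta^T\tq\rho)\,(\s\,\xi^T\rho')=\frac{4(g^2+yv)}y=\frac{4v}y-4\s .
\]

\begin{thebibliography}{99}
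\bibitem{LLST} K.S.M. Lee, Z. Ligeti, I.W. Stewart and F.J. Tackmann, Phys. Rev. D {\bf 75}, 034016 (2007), hep-ph/0612156.
\bibitem{BMU} C. Bobeth, M. Misiak and J. Urban, Nucl. Phys. B {\bf 574}, 291 (2000).
\bibitem{virt} H.H. Asatryan, H.M. Asatrian, C. Greub and M. Walker, Phys. Rev. D {\bf 65}, 074004 (2002), hep-ph/0109140.
\bibitem{GHIY} A. Ghinculov, T. Hurth, G. Isidori and Y.-P. Yao, hep-ph/0208088 and hep-ph/0312128.
\bibitem{ABGH} H.M. Asatrian, K. Bieri, C. Greub and A. Hovhannisyan, Phys. Rev. D {\bf 66}, 094013 (2002), hep-ph/0209006.
\bibitem{AAGW} H.H. Asatryan, H.M. Asatrian, C. Greub and M. Walker, Phys. Rev. D {\bf 66}, 034009 (2002), hep-ph/0204341.
\bibitem{AAHP} H.M. Asatrian, H.H. Asatryan, A. Hovhannisyan and V. Poghosyan, hep-ph/0311187.
\bibitem{ABGW} H.M. Asatrian, K. Bieri, C. Greub and M. Walker, hep-ph/0312063.
\bibitem{HHJL} T. Huber, T. Hurth, J. Jenkins and E. Lunghi, arXiv:2306.03134.
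\bibitem{triangle} L. Rosenberg, Phys. Rev. {\bf 129}, 2786 (1963); S.L. Adler, Phys. Rev. {\bf 177}, 2426 (1969).
\bibitem{BH} L. Bergstr\"om and G. Hulth, Nucl. Phys. B {\bf 259}, 137 (1985).
\bibitem{Pott} N. Pott, Phys. Rev. D {\bf 54}, 938 (1996), hep-ph/9512252.
\bibitem{BFS} M. Beneke, T. Feldmann and D. Seidel, Nucl. Phys. B {\bf 612}, 25 (2001), hep-ph/0106067.
\end{thebibliography}

\end{document}
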